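\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[Exact vanishing behavior]{Exact vanishing rates and profiles of solutions to the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$ and $0<m<\frac{n-2}{n}$. We study bounded solutions of $u_t=\Delta u^m$, not necessarily radial, which lie below the singular Barenblatt solution. We give a necessary and sufficient condition on the initial value for convergence to a given non-critical self-similar solution at the vanishing time. The convergence holds uniformly in relative error. At the critical value of the scaling parameter we find the profile and the exact vanishing rate, which in general contains a logarithmic factor. This determines the vanishing behavior of all such solutions which differ from the singular one by an integrable function. For the Yamabe flow the answers for $n<6$, $n=6$ and $n>6$ are different. We also prove that the solutions whose rescalings were shown by Hui and Kim to tend to zero vanish like a Barenblatt solution.
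\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{fde}
u_t=\Delta u^m\quad\mbox{in }\R^n\times(0,T),\qquad u(\cdot,0)=u_0\ge0,
\end{equation}
with $n\ge3$ and $0<m<\frac{n-2}{n}$. In this range solutions can vanish in finite time. For $m=\frac{n-2}{n+2}$ the equation describes the Yamabe flow of the metric $u^{4/(n+2)}dx^2$. By scaling we take the vanishing time to be $T=1$. Put
$$
\mu=\frac2{1-m},\qquad \nu=m\mu=\mu-2,\qquad b=n-\mu>0,\qquad \gamma_*=\sqrt{2b},\qquad C_*=2mb .
$$
Then $b+\nu=n-2$, and $b-2$ has the sign of $\frac{n-4}{n-2}-m$. With $\beta_1=\frac{\mu}{2b}$, the Barenblatt solutions and the singular solution are
\begin{align*}
\mB_k(x,t)&=(1-t)^{n\beta_1}\cB_k\big((1-t)^{\beta_1}x\big),&\cB_k(y)&=C_*^{\mu/2}(k^2+|y|^2)^{-\mu/2},\\
\mC(x,t)&=(1-t)^{\mu/2}\cC(x),&\cC(y)&=C_*^{\mu/2}|y|^{-\mu}.
\end{align*}
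More generally, for $0<\gamma\le\gamma_*$ let
\begin{equation}\label{beta}
\beta=\frac1{2b}\Big(\gamma+\frac{2b}\gamma-b+\nu\Big),\qquad \alpha=\frac{2\beta+1}{1-m}>0,\qquad \kappa=\frac{2b}\gamma-\gamma\ge0 .
\end{equation}
A radial solution $f_\lambda$ of
\begin{equation}\label{ell}
\Delta f^m+\alpha f+\beta y\cdot\nabla f=0,\quad f>0\quad\mbox{in }\R^n,\qquad f(0)=\lambda^\mu,
\end{equation}
gives the self-similar solution $U_\lambda(x,t)=(1-t)^\alpha f_\lambda((1-t)^\beta x)$. If $\gamma=\min(b,2)$, then $\beta=\beta_1$ and $U_\lambda$ is a Barenblatt solution. The rescaled solution of \eqref{fde} is
$$
\tilde u(y,\tau)=(1-t)^{-\alpha}u\big((1-t)^{-\beta}y,t\big),\qquad \tau=-\log(1-t).
$$

Convergence to Barenblatt solutions, for data bounded by Barenblatt profiles, was proved by Daskalopoulos and Sesum \cite{DS} and by Blanchet, Bonforte, Dolbeault, Grillo and V\'azquez \cite{BBDGV}. Other values of $\beta$ were studied formally by King \cite{K}. They were treated for the Yamabe flow by Daskalopoulos, King and Sesum \cite{DKS}, and for $\beta=0$ by Fila and Winkler \cite{FW1}. Hui and Kim \cite{HK} considered general $m$ under two conditions, which in our notation read
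$$
\mbox{(C1)}\quad 0<\gamma<\min(b,\gamma_*)\ \mbox{ and }\ \beta>m\beta_1;\qquad\qquad \mbox{(C2)}\quad b<\gamma<\gamma_*.
$$
Assume $u_0-f_{\lambda_0}\in L^1(\R^n)$. They proved that $\tilde u\to f_{\lambda_0}$ locally if (C1) holds and $f_{\lambda_1}\le u_0\le f_{\lambda_2}$ \cite[Theorem 1.5]{HK}. They also proved that $\tilde u\to0$ locally if (C2) holds and $u_0\le\min(f_{\lambda_1},f_{\lambda_2})$ with $\lambda_1\neq\lambda_2$ \cite[Theorem 1.7]{HK}.

Fila, V\'azquez and Winkler \cite{FVW} worked with continuous data in the larger class
\begin{equation}\label{H}\tag{H}
u_0\in L^\infty(\R^n),\qquad 0\le u_0\le\cC .
\end{equation}
For $2<\gamma<\gamma_*$ they showed that $\|u(\cdot,t)\|_\infty$ is comparable to $(1-t)^\alpha$ if $1-u_0/\cC$ is comparable to $|x|^{-\gamma}$ at infinity. They conjectured that faster decay cannot push the exponent beyond its value at $\gamma_*$. Rates of convergence to the singular profile were studied further in \cite{FW2}.

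In this paper we find the exact rate and profile in the class \eqref{H}, without assuming that $u_0$ is close to any $f_\lambda$. Both are read off from a function of one variable. For $|g|\le C\cC$ and $r=e^s$ set
\begin{equation}\label{pdef}
D[g](r)=\int_{B_r}(\cC-g)\,dy,\qquad
p[g](s)=c_0\,r^\nu\int_r^\infty D[g](\rho)\rho^{1-n}\,d\rho,\qquad c_0=\frac{b\nu}{|\Sp|C_*^{\mu/2}} .
\end{equation}
Thus $p[g]$ is the spherical mean of the Newtonian potential of $\cC-g$, divided by the potential of $\cC$. We call $\gamma$ \emph{admissible} if $0<\gamma\le\min(b,\gamma_*)$, and we put
$$
\psi(s)=e^{-\gamma s}\quad\mbox{if }\gamma<\gamma_*,\qquad\qquad \psi(s)=se^{-\gamma s}\quad\mbox{if }\gamma=\gamma_* .
$$
Our first theorem describes the profiles that will occur.

\begin{thm}[Self-similar profiles]\label{T1}
Let $\gamma$ be admissible. For every $\lambda>0$, \eqref{ell} has a unique radial solution $f_\lambda=\lambda^\mu f_1(\lambda\,\cdot)$. It is radially non-increasing and $f_\lambda<\cC$. There is $K=K(n,m,\gamma)>0$ such that $p[f_\lambda](s)\sim K\lambda^{-\gamma}\psi(s)$ as $s\to\infty$. If $\gamma<b$, then
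$$
1-\frac{f_\lambda(r)}{\cC(r)}\sim\frac{(b-\gamma)(\nu+\gamma)}{b\nu}\,K\lambda^{-\gamma}\psi(\log r)\qquad\mbox{as }r\to\infty .
$$
\end{thm}

Under (C1) this expansion is \cite[Theorem 1.1(a)]{HK}. We need it also for $\beta\le m\beta_1$ and for $\gamma=\gamma_*$. For the existence of self-similar solutions by phase plane methods see \cite{K,V2}.

From now on we write
$$
\theta=\frac\tau{2b},\qquad p_0=p[u_0],\qquad h_0(s)=e^{\gamma s}p_0(s),\qquad H(\xi,\theta)=(\Gamma_\theta*h_0)(\xi+\kappa\theta),
$$
where $\Gamma_\theta(s)=(4\pi\theta)^{-1/2}e^{-s^2/4\theta}$. We write $u\simeq U$ if
$$
\sup_{x\in\R^n}\Big|\frac{u(x,t)}{U(x,t)}-1\Big|\to0\qquad\mbox{as }t\nearrow1 .
$$
In particular $u\simeq U_{\lambda(t)}$ implies $\|u(\cdot,t)\|_\infty\sim(1-t)^\alpha\lambda(t)^\mu$.

\begin{thm}[Domain of attraction of a self-similar solution]\label{T2}
Let $\gamma<\gamma_*$ be admissible and let $u_0$ satisfy \eqref{H}.
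\begin{enumerate}[(a)]
\item Suppose that
\begin{equation}\label{sub}
\log h_0(s)=o(s)\qquad\mbox{as }s\to\infty,
\end{equation}
which holds whenever $\log D[u_0](r)/\log r\to b-\gamma$. Then for large $\theta$ the equation $H(X,\theta)=e^{\gamma X}$ has a largest root $X(\theta)$, and
$$
u\simeq U_{\lambda(t)}\qquad\mbox{with}\qquad K\lambda(t)^{-\gamma}=e^{\gamma X(\theta)} .
$$
\item Without assuming \eqref{sub}, the following are equivalent for each $\lambda_0>0$:
\begin{enumerate}[(i)]
\item $\tilde u(\cdot,\tau)\to f_{\lambda_0}$ in $L^1_{loc}(\R^n)$ as $\tau\to\infty$;
\item $u\simeq U_{\lambda_0}$;
\item $H(0,\theta)\to K\lambda_0^{-\gamma}$ as $\theta\to\infty$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{remark}\hfill
\begin{enumerate}[(i)]
\item Let $\gamma<b$. If $u_0-f_{\lambda_0}\in L^1$, or $|x|^{\gamma-b}(u_0-f_{\lambda_0})\in L^1$, or $u_0-f_{\lambda_0}=o(|x|^{-\mu-\gamma})$, then $D[u_0]-D[f_{\lambda_0}]=o(r^{b-\gamma})$. Hence $h_0(s)\to K\lambda_0^{-\gamma}$ and condition (iii) holds. So the local convergence statements of \cite[Theorem 1.5]{HK} and \cite[Theorems 1.3, 1.4]{DKS} are special cases; convergence in $C^2_{loc}$ follows from Schauder estimates. We do not estimate the speed of convergence.
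\item The bound $u_0\le\cC$ cannot simply be omitted, since solutions with the same tail can survive past $t=1$ \cite{DS,DKS}.
\end{enumerate}
\end{remark}

If $b\ge2$, every sufficiently small perturbation of $\cC$ at infinity selects the critical exponent $\gamma_*$, which is excluded in \cite{DKS,HK}.

\begin{thm}[Critical case]\label{T3}
Let $b\ge2$ and $\gamma=\gamma_*$. Suppose that $u_0$ satisfies \eqref{H} and that $h_0(s)=O(s^N)$ as $s\to\infty$ for some $N$. The latter holds whenever $D[u_0](r)=O(r^{b-\gamma_*}\log^Nr)$. Let
$$
J(\theta)=\frac1{2\sqrt\pi\,\theta^{3/2}}\int_0^\infty s\,e^{-s^2/4\theta}h_0(s)\,ds .
$$
Then there is a constant $A=A(u_0)>0$ such that
$$
u\simeq U_{\lambda(t)}\qquad\mbox{with}\qquad K\lambda(t)^{-\gamma_*}=A\,J(\theta).
$$
If $\int_0^\infty sh_0(s)\,ds=\infty$, then $A=1$.
\end{thm}

\begin{cor}[Integrable perturbations of the singular solution]\label{Cor}
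Suppose that \eqref{H} holds and $M=\int_{\R^n}(\cC-u_0)\,dx<\infty$.
\begin{enumerate}[(a)]
\item If $m>\frac{n-4}{n-2}$, then $u\simeq\mB_k$, where $\int_{\R^n}(\cC-\cB_k)\,dx=M$.
\item If $m=\frac{n-4}{n-2}$, then $u\simeq\mB_{k(t)}$, where $k(t)^2=\dfrac{4M}{\mu|\Sp|C_*^{\mu/2}\sqrt{\pi\tau}}$.
\item If $m<\frac{n-4}{n-2}$, then $u\simeq U_{\lambda(t)}$ with $\gamma=\gamma_*$ and $\lambda(t)=c\,\tau^{3/(2\gamma_*)}$ for some $c>0$. In particular
$$
\|u(\cdot,t)\|_\infty\sim c^\mu(1-t)^{\frac{\mu(2\gamma_*+\nu)}{2b}}\,|\log(1-t)|^{\frac{3\mu}{2\gamma_*}} .
$$
Here $M<\infty$ may be weakened to $\int_{|x|>1}(\cC-u_0)|x|^{\gamma_*-b}\log|x|\,dx<\infty$.
\end{enumerate}
\end{cor}

\begin{remark}\hfill
\begin{enumerate}[(i)]
\item Part (a) is close to the results of \cite{DS,BBDGV}. We know of no earlier proof of Theorem \ref{T3} or of (b) and (c). For the Yamabe flow the three cases are $n<6$, $n=6$ and $n>6$. For $n=6$ the rate is $\|u(\cdot,t)\|_\infty\sim c(1-t)^6|\log(1-t)|$.
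\item The exponent in (c) is the one conjectured in \cite{FVW}, but the pure power upper bound fails.
\item Theorem 1.1 of \cite{FVW} is stated also for the endpoint $\gamma=\gamma_*<b$. For those data $h_0$ is comparable to $1$ at infinity, and Theorem \ref{T3} gives an additional factor $\tau^{\mu/(2\gamma_*)}$. The endpoint must therefore be excluded from the upper bound stated there. Its proof \cite[Lemma 5.1]{FVW} uses that two characteristic roots are distinct, and they coincide at $\gamma_*$.
\item We do not treat critical data for which $h_0$ is subexponential but not bounded by a power.
\end{enumerate}
\end{remark}

Our last theorem concerns the non-monotone case, where $f_\lambda$ crosses $\cC$.

\begin{thm}[Exact behavior in the non-monotone case]\label{T4}
Suppose that {\rm(C2)} holds, $0\le u_0\le f_\lambda$ for some $\lambda>0$, and $0<M:=\int_{\R^n}(f_\lambda-u_0)\,dx<\infty$. Then $u\simeq\mB_k$, where $\int_{\R^n}(\cC-\cB_k)\,dx=M$. In particular
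$$
\|\tilde u(\cdot,\tau)\|_\infty\sim(C_*/k^2)^{\mu/2}e^{-\mu(\beta_1-\beta)\tau}\qquad\mbox{as }\tau\to\infty .
$$
\end{thm}

Since $\beta<\beta_1$ under (C2), this contains \cite[Theorem 1.7]{HK}. It needs one barrier instead of two, and it identifies the rate and the profile.

In cylindrical coordinates the solutions $U_\lambda$ are traveling waves, as in \cite{DKS}. Our main observation is that the relative Newtonian potential of $u$ solves a concave equation, and that its spherical mean satisfies two-sided inequalities of Fisher--KPP type. Theorems \ref{T2} and \ref{T3} are analogues of Bramson's theorems for the semilinear Fisher--KPP equation \cite{B}; see also \cite{AGX}. The shifts $X$ and $\gamma^{-1}\log J$ are modeled on that theory. Comparison with a Dirichlet problem on a half-line, followed by a Liouville theorem, is the strategy of \cite{HNRR}; see also \cite{NRR}. The three cases of Corollary \ref{Cor} correspond to the pushed, pushmi-pullyu and pulled fronts of \cite{AHR}. Newtonian potentials were used earlier for \eqref{fde} in \cite{DS,KM}. We use no result on the Fisher--KPP equation without proof.

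Section \ref{S2} contains the analysis of the potential. In Section \ref{S3} we prove a convergence criterion and Theorem \ref{T1}. The remaining results are proved in Section \ref{S4}. The known facts (F1)--(F4) that we quote are stated in the appendix.

\begin{notation}
A bar denotes the mean over $\Sp$, and $B_r=\{|x|<r\}$. The symbol $\sim$ means that the quotient tends to $1$. The positive constants $c,C$ may change from line to line. The solution of \eqref{fde} is always the one described in (F1).
\end{notation}

\section{Asymptotics of the relative potential}\label{S2}

In this section $\gamma$ is admissible and $u_0$ satisfies \eqref{H}, so that $0\le u\le\mC$.

\subsection{Equation and estimates for the potential}
Let $\mN=(-\Delta)^{-1}$. Then $\mN\mC=|x|^2\mC/(b\nu)$. In the variables $x=e^s\omega$, $1-t=e^{-2b\theta}$ define
$$
w=1-\frac u\mC,\qquad P=\frac{\mN(\mC-u)}{\mN\mC},\qquad p(s,\theta)=\overline P .
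$$
These functions take values in $[0,1]$. By Newton's theorem, $p(\cdot,0)=p_0>0$ and
\begin{equation}\label{G}
p=G*\overline w,\qquad G(s)=\frac{b\nu}{n-2}\min(e^{-bs},e^{\nu s}).
\end{equation}
The function $\mN u(t_2)-\mN u(t_1)+\int_{t_1}^{t_2}u^m\,dt$ is harmonic in $\R^n$ and is $O(|x|^{-\nu})$, so it vanishes. The same is true for $\mC$. Put
$$
\Phi(w)=1-(1-w)^m,\qquad \Psi(w)=\Phi(w)-mw,\qquad \mathcal D=\partial_s^2+(b-\nu)\partial_s+\Delta_{\Sp}.
$$
Since $\mC^m/\mN\mC=\mu/(2(1-t))$, we obtain
\begin{equation}\label{Peq}
P_\theta=b\mu\big(P-\Phi(w)\big),\qquad w=P-\frac1{b\nu}\mathcal DP ,
\end{equation}
and therefore
\begin{equation}\label{Peq2}
P_\theta=\mathcal DP+2bP-b\mu\Psi(w),\qquad w_\theta=\frac1m\mathcal D\Phi(w)+b\mu\big(w-\Phi(w)\big).
\end{equation}
The function $\Phi$ is increasing and strictly convex on $(-\infty,1]$, and $\Psi\ge0$ there. On $[0,1]$ we have $\Phi(w)\le w$ and $\Psi(w)\le(1-m)w^2$.

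Translation by $(s_0,\theta_0)$ corresponds to the scaling
\begin{equation}\label{scale}
u\mapsto e^{\mu s_0+b\mu\theta_0}u\big(e^{s_0}x,1-e^{-2b\theta_0}(1-t)\big),
\end{equation}
which preserves the equation and fixes $\mC$. Hence by (F2), $w$ is uniformly continuous on $\{\theta\ge\delta\}$ for each $\delta>0$, with a modulus independent of $u_0$.

By an \emph{eternal solution} we mean a locally uniform limit of translates $w_j(s+s_j,\omega,\theta+\theta_j)$ of such functions, with $\theta_j\to\infty$. Eternal solutions form a compact class which is invariant under translations and rotations. The potentials converge along with the $w_j$ by dominated convergence, so \eqref{G}--\eqref{Peq2} hold for eternal solutions. The next two lemmas also hold for them, for all $\theta\in\R$, provided $p\not\equiv0$.

\begin{lemma}\label{L1}
We have $p>0$, $|p_s|\le Cp$ and $\int_{s-1}^{s+1}\overline w\le Cp(s,\theta)$. Moreover $p(s,\theta')\le Cp(s,\theta)$ if $|\theta-\theta'|\le1$.
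\end{lemma}
\begin{proof}
The two spatial estimates follow from \eqref{G}. Let $Y(\theta)=\int_{s-1}^{s+1}p$, which is comparable to $p(s,\theta)$. By \eqref{Peq}, $|p_\theta|\le b\mu(p+\overline w)$. Hence $|Y'|\le CY$, and the other assertions follow.
\end{proof}

\begin{lemma}\label{L2}
For $\theta\ge\delta>0$ we have $0<w\le C_\delta\,p$ and $2^{2-n}p\le P\le C_\delta\,p$.
\end{lemma}
\begin{proof}
Choose $\rho\in(0,1)$ with $\rho^2<\delta/2$ such that $w$ oscillates by at most $1/4$ on each backward parabolic cylinder $Q$ of radius $\rho$ with vertex $z=(s,\omega,\theta)$, $\theta\ge\delta$.

If $w(z)\ge1/2$, then $w\ge1/4$ on $Q$, and so $w(z)\le C_\delta\int_Qw$. If $w(z)<1/2$, then $w\le3/4$ on $Q$. There the second equation in \eqref{Peq2} is a linear homogeneous equation for $w$ in divergence form. Its diffusion coefficient is $(1-w)^{m-1}\in[1,4]$ and its lower order coefficients are bounded. The local boundedness estimate \cite{LSU} again gives $w(z)\le C_\delta\int_Qw$. In both cases $\int_Qw\le Cp(s,\theta)$ by Lemma \ref{L1}.

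By the strong maximum principle for the same linear equation, the zero set of $w(\cdot,\cdot,\theta)$ is open. It is also closed, and it is not the whole cylinder because $p>0$. Hence $w>0$.

Finally, $P$ and $p$ are formed with the kernels $|x-y|^{2-n}$ and $\max(|x|,|y|)^{2-n}$. The first is at least $2^{2-n}$ times the second, and they are comparable unless $|x|/2\le|y|\le2|x|$. This annulus contributes at most $C_\delta p$ to $P$, by the bound on $w$.
\end{proof}

We now pass to the frame moving with speed $v=2b\beta$. Let
$$
q(\xi,\theta)=p(\xi+v\theta,\theta)=p[\tilde u(\cdot,\tau)](\xi),\qquad E(\xi,\theta)=b\mu\overline{\Psi(w)}(\xi+v\theta,\theta).
$$
By \eqref{beta}, \eqref{Peq2} and the two lemmas,
\begin{gather}
\mM q:=q_\theta-q_{\xi\xi}-\Big(\gamma+\frac{2b}\gamma\Big)q_\xi-2bq=-E,\label{qeq}\\
0\le E\le2b,\qquad \int_\xi^{\xi+1}E\le Cq(\xi,\theta),\qquad E\le C_\delta\,q^2\quad\mbox{for }\theta\ge\delta .\label{E}
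\end{gather}
The function $\ell=e^{-\gamma\xi}H$ solves $\mM\ell=0$ with initial value $p_0$. Thus $q\le\min(1,\ell)$.

\begin{lemma}\label{L3}
Suppose $p_0(\xi)\to0$ as $\xi\to\infty$, and fix $\theta_0>0$. Then as $\xi\to\infty$,
$$
\int_0^{\theta_0}\!\!\int_\xi^{\xi+1}E=o(p_0(\xi))\qquad\mbox{and}\qquad \ell(\xi,\theta_0)\sim q(\xi,\theta_0).
$$
\end{lemma}
\begin{proof}
By Lemma \ref{L1}, $q(\xi',\theta)\le Cp_0(\xi)e^{C|\xi-\xi'|}$ for $\theta\le\theta_0$, and $q(\xi,\theta_0)\ge cp_0(\xi)$. Duhamel's formula expresses $(\ell-q)(\xi,\theta_0)$ as the integral of $E$ against a Gaussian kernel. Let $0<\delta<\theta_0/2$. Use the second bound of \eqref{E} for $\theta<\delta$ and the third for $\theta\ge\delta$. It follows that $(\ell-q)(\xi,\theta_0)$ and the double integral are both at most $C\delta p_0(\xi)+C_\delta p_0(\xi)^2$, with $C$ independent of $\delta$. Let $\xi\to\infty$ and then $\delta\to0$.
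\end{proof}

We call a $C^1$ function $X(\theta)$, defined for large $\theta$, a \emph{front position} of $u$ if $X'(\theta)\to0$ and
\begin{gather}
\lim_{\eta\to\infty}\limsup_{\theta\to\infty}\Big|\frac{q(X(\theta)+\eta,\theta)}{\psi(\eta)}-1\Big|=0,\label{R1}\\
q(X(\theta)+\eta,\theta)\le Ce^{-\gamma\eta/2}\qquad\mbox{for all $\eta\ge0$ and all large }\theta.\label{R2}
\end{gather}

\subsection{Front position in the case $\gamma<\gamma_*$}

\begin{prop}\label{P1}
Under the assumptions of Theorem \ref{T2}(a), the root $X(\theta)$ exists for large $\theta$ and is a front position. Moreover $\log H(0,\theta)=(\gamma+o(1))X(\theta)$.
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} By \eqref{sub} and $h_0\le e^{\gamma s}$, we have $h_0(s)\le C_\ve e^{\ve s}$ on $\R$ for every $\ve\in(0,\gamma)$. With $z=\xi+\kappa\theta$ this gives
\begin{equation}\label{Hup}
H(\xi,\theta)\le C_\ve e^{\ve z+\ve^2\theta}.
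\end{equation}
Consider the region $|\xi|\le\kappa\theta/2$. Given $\delta>0$, take $\ve$ small compared with $\delta^2$. Then for large $\theta$,
\begin{equation}\label{tail}
\int_{|s-z|\ge\delta\theta}(1+|s-z|^2)\Gamma_\theta(z-s)h_0(s)\,ds\le e^{-\delta^2\theta/5}.
\end{equation}
On the other hand $H\ge\Gamma_\theta(1)\min_{[z,z+1]}h_0=e^{-o(\theta)}$ by \eqref{sub}. On $[-\delta\theta,\delta\theta]$ we have $|\Gamma_\theta'|\le\delta\Gamma_\theta$ and $|\Gamma''_\theta|\le(\delta^2+\theta^{-1})\Gamma_\theta$. Hence $H_\xi/H$ and $H_{\xi\xi}/H$ tend to zero uniformly in the region. Since $H_\theta=H_{\xi\xi}+\kappa H_\xi$, we get there
$$
\partial_\xi\log\ell=-\gamma+o(1),\qquad\partial_\theta\log\ell=o(1),\qquad\log\ell(0,\theta)=o(\theta).
$$
For $\xi\ge\kappa\theta/2$ and large $\theta$, \eqref{Hup} gives $\ell\le e^{-7\gamma\xi/8}$. Therefore $\ell(\cdot,\theta)=1$ has a largest root $X=o(\theta)$, and $\log H(0,\theta)=(\gamma+o(1))X$. By the implicit function theorem $X\in C^1$ and $X'\to0$. Moreover
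\begin{equation}\label{lshape}
\ell(X+\eta,\theta)\to e^{-\gamma\eta}\ \mbox{ for each }\eta,\qquad \ell(X+\eta,\theta)\le e^{-3\gamma\eta/4}\ \mbox{ for $\eta\ge0$ and large }\theta .
\end{equation}
This proves \eqref{R2}.

\noindent{\bf Step 2.} Fix $\gamma'$ with $\gamma<\gamma'<\min(3\gamma/2,2b/\gamma)$ and let $Z=e^{-\gamma'(\xi-X(\theta))}$. There is $\theta_0$ such that for $\theta\ge\theta_0$ and $\xi\in\R$,
$$
\mM Z=\big[\gamma'X'+(\gamma'-\gamma)(2b/\gamma-\gamma')\big]Z\ge cZ,\qquad E\le Cq^2\le CZ .
$$
The last inequality uses $q\le\min(1,\ell)$ and \eqref{lshape}. Let $\ve\in(0,1)$. If $C_\ve$ is large, then $q+C_\ve Z-(1-\ve)\ell$ is a supersolution for $\mM$, and by Lemma \ref{L3} it is non-negative at $\theta_0$. It is bounded below on bounded time intervals. By the maximum principle,
$$
(1-\ve)\ell-C_\ve Z\le q\le\ell\qquad\mbox{for }\theta\ge\theta_0 .
$$
Since $\gamma'>\gamma$ and $\ve$ is arbitrary, \eqref{R1} follows from \eqref{lshape}.
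\end{proof}

\subsection{Front position in the case $\gamma=\gamma_*$}

\begin{prop}\label{P2}
Under the assumptions of Theorem \ref{T3}, $\gamma^{-1}\log(AJ(\theta))$ is a front position for some $A>0$. If $\int_0^\infty sh_0\,ds=\infty$, then $A=1$.
\end{prop}
\begin{proof}
Let $h=e^{\gamma\xi}q$ and $F=e^{\gamma\xi}E$. Since $\kappa=0$,
\begin{equation}\label{heq}
h_\theta=h_{\xi\xi}-F,\qquad 0<h\le e^{\gamma\xi},\qquad0\le F\le2be^{\gamma\xi},\qquad F\le Ce^{-\gamma\xi}h^2\ \mbox{ for }\theta\ge1 .
\end{equation}
Put $I(\theta)=2\sqrt\pi\,\theta^{3/2}J(\theta)$, $X=\gamma^{-1}\log J$ and $\Theta=\theta^{3/4}$. Throughout, $\theta\ge\theta_0$ with $\theta_0$ large, and $I,J,X$ are evaluated at $\theta$ unless otherwise indicated.

The function $I$ is increasing and $c\le I\le\theta^C$. Splitting the integral for $I'$ at $s=\theta^{3/5}$ gives $I'\le C\theta^{-4/5}I$. Hence
\begin{equation}\label{slow}
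|X|\le C\log\theta,\qquad|X'|\le C\theta^{-4/5},\qquad\sup_{0\le\sigma\le\Theta}|X(\theta-\sigma)-X(\theta)|\to0 .
\end{equation}
We use the kernel $\mathcal G_\sigma(\eta,y)=\Gamma_\sigma(\eta-y)-\Gamma_\sigma(\eta+y)$. It is odd in $y$, and for $\eta,y\ge0$,
\begin{equation}\label{ker}
0\le\mathcal G_\sigma(\eta,y)\le\frac{\eta y}\sigma\Gamma_\sigma(\eta-y),\qquad\int_0^\infty\mathcal G_\sigma(\eta,y)\,d\sigma=\min(\eta,y).
\end{equation}

\noindent{\bf Step 1: an upper bound with a logarithmic loss.} Let $\ve=\theta^{-2/5}/2$, which we may assume is at most $\gamma/8$. We claim that
\begin{equation}\label{gauss}
\int_\R(1+|s|)e^{-(\xi-s)^2/4\theta}h_0(s)\,ds\le Ce^{\ve|\xi|}I\qquad\forall\xi\in\R .
\end{equation}
The part $s\le1$ is bounded because $h_0\le e^{\gamma s}$. For $1\le s\le\theta^{3/5}$ the exponent is at most $\ve|\xi|-s^2/4\theta$. For $s\ge\theta^{3/5}$ it is at most $\ve^2\theta-\ve(s-\xi)\le\ve|\xi|-\ve s/2$, and $\int_{\theta^{3/5}}^\infty s^{N+1}e^{-\ve s/2}ds\to0$. This proves \eqref{gauss}.

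Fix $\theta$. On the fixed half-line $\xi>X$, the function $h$ is a subsolution of the heat equation, with boundary values at most $e^{\gamma X}=J$ at all times. By \eqref{slow}, \eqref{ker} and \eqref{gauss}, for $\eta\ge0$,
\begin{equation}\label{rough}
h(X+\eta,\theta)\le J+\int_X^\infty\mathcal G_\theta(\eta,s-X)h_0(s)\,ds\le CJ\log\theta\,(1+\eta)e^{\ve\eta}.
\end{equation}
By \eqref{heq}, $F(X+\eta,\theta)\le CJ\log^2\theta\,e^{-\gamma|\eta|/2}$ for all $\eta\in\R$. Thus
\begin{equation}\label{mom}
\int_\R|s|F(s,\theta)\,ds\le CI(\theta)\,\theta^{-3/2}\log^3\theta .
\end{equation}

\noindent{\bf Step 2: the slope.} Let $g=\Gamma_\Theta*h(\cdot,\theta-\Theta)$. We claim that $2g'(0)/J$ has a limit $A>0$ as $\theta\to\infty$. By Duhamel's formula,
\begin{equation}\label{slope}
\frac{2g'(0)}{J}\,I=\int_\R se^{-s^2/4\theta}h_0\,ds-\int_0^{\theta-\Theta}\Big(\frac\theta{\theta-\sigma}\Big)^{3/2}\int_\R se^{-s^2/4(\theta-\sigma)}F(s,\sigma)\,ds\,d\sigma .
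\end{equation}
The first term on the right is $I+O(1)$. By \eqref{mom}, the times $\sigma\in[\theta/2,\theta-\Theta]$ contribute $O(I\Theta^{-1/2}\log^3\theta)=o(I)$. The times $\sigma\in[\theta_0,\theta/2]$ contribute, in absolute value, at most
$$
C\int_{\theta_0}^{\theta/2}I(\sigma)\sigma^{-3/2}\log^3\sigma\,d\sigma .
$$
For $\sigma\le\theta_0$ the part $s\le2$ is bounded. By Lemmas \ref{L1} and \ref{L3} there are $\ve_j\to0$, independent of $\theta$, such that
$$
\int_0^{\theta_0}\!\!\int_j^{j+1}se^{-s^2/4\theta}F\,ds\,d\sigma\le\ve_j\int_{j-1}^jse^{-s^2/4\theta}h_0\,ds\qquad\forall j\ge2 .
$$
If $I(\infty)=\infty$, all these contributions are $o(I)$, and the claim holds with $A=1$.

Suppose $I(\infty)<\infty$. The same bounds show that $\int_0^\infty\!\int_\R|s|F\,ds\,d\sigma<\infty$. By dominated convergence on $\sigma\le\theta/2$, the right side of \eqref{slope} tends to
$$
\int_\R sh_0\,ds-\int_0^\infty\!\!\int_\R sF\,ds\,d\sigma=\lim_{\theta\to\infty}\int_\R sh(s,\theta)\,ds .
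$$
We must show that this limit is positive. By \eqref{rough}, $h\to0$ pointwise, so $\int_{-\infty}^0sh\,ds\to0$ by dominated convergence. For $\xi\ge0$, \eqref{rough} gives $q\le C\theta^{-3/2}\log^2\theta$. Hence $F\le Cqh\le\theta^{-5/4}h$ for $\xi\ge0$ and $\theta\ge\theta_1$, if $\theta_1$ is large. Since $\theta^{-5/4}$ is integrable, $h\ge ch^D$ there. Here $h^D$ solves the heat equation on $\xi>0$ with zero boundary value and $h^D(\cdot,\theta_1)=h(\cdot,\theta_1)$. The integral $\int_0^\infty sh^D\,ds$ is a positive constant, so the claim follows.

\noindent{\bf Step 3: $g$ is almost affine near the front.} By \eqref{heq}, \eqref{slow} and \eqref{rough},
$$
h(s,\theta-\Theta)\le CJ\log\theta\,\Theta^{1/2}e^{2|s|/\sqrt\Theta}\qquad\forall s\in\R .
$$
Since $|\Gamma_\Theta''|\le C\Theta^{-1}\Gamma_{2\Theta}$, we get $|g''|\le CJ\theta^{-3/8}\log\theta$ on $|\xi|\le\Theta^{1/2}$. Hence, uniformly for $0\le\eta\le\theta^{1/4}$,
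$$
g(X+\eta)-g(X-\eta)=(A+o(1))J\eta .
$$

\noindent{\bf Step 4: reflection about $X$.} Apply Duhamel's formula on $[\theta-\Theta,\theta]$ and take the odd part about $X$. For $0\le\eta\le\theta^{1/4}$,
\begin{equation}\label{odd}
h(X+\eta,\theta)=h(X-\eta,\theta)+(A+o(1))J\eta-\int_0^\Theta\!\!\int_\R\mathcal G_\sigma(\eta,y)F(X+y,\theta-\sigma)\,dy\,d\sigma .
\end{equation}
The first term on the right lies in $[0,J]$. The part $y>0$ of the double integral is non-negative. By \eqref{heq} and \eqref{ker}, the part $y<0$ has absolute value at most $2bJ\int_{-\infty}^0|y|e^{\gamma y}dy$. Thus $h(X+\eta,\theta)\le CJ(1+\eta)$ for $0\le\eta\le\theta^{1/4}$. For larger $\eta$ we use \eqref{rough} with $\log\theta\le C\eta$. Altogether,
\begin{equation}\label{sharp}
h(X+\eta,\theta)\le CJe^{\gamma\eta/4}\qquad\forall\eta\ge0 .
$$
Apply \eqref{sharp} at the times $\theta-\sigma$. By \eqref{heq} and \eqref{slow}, $F(X+y,\theta-\sigma)\le CJe^{-\gamma|y|/2}$ for $y\in\R$ and $0\le\sigma\le\Theta$. By \eqref{ker}, the whole double integral in \eqref{odd} is then $O(J)$, uniformly in $\eta$. Therefore
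$$
\limsup_{\theta\to\infty}\big|e^{\gamma\eta}q(X+\eta,\theta)-A\eta\big|\le C\qquad\forall\eta\ge0 .
$$
This and \eqref{sharp} give \eqref{R1} and \eqref{R2} for $X+\gamma^{-1}\log A$.
\end{proof}

\section{Eternal solutions and self-similar profiles}\label{S3}

In this section $\gamma$ is admissible. We show that a front position, which involves only a spherical mean, determines the asymptotics of $u$.

\subsection{Uniqueness of eternal solutions}

\begin{lemma}\label{Liou}
Let $\eta=s-v\theta$. There is at most one eternal solution $w$ such that $1-w\le Ce^{\mu\eta}$ for some $C$, and $p/\psi(\eta)\to1$ as $\eta\to\infty$ uniformly in $\theta\in\R$.
\end{lemma}
\begin{proof}
\noindent{\bf Step 1.} We show that $P/\psi(\eta)\to1$ uniformly in $(\omega,\theta)$ for such a solution. Let $\eta_j\to\infty$, $\theta_j\in\R$, and
$$
Z_j(\eta,\omega,\theta)=\frac{e^{\gamma\eta}}{\psi(\eta_j)}P\big(\eta+\eta_j+v(\theta+\theta_j),\omega,\theta+\theta_j\big).
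$$
Then $\overline{Z_j}\to1$ locally uniformly. By Lemma \ref{L2} and \eqref{Peq2}, we have $0\le Z_j\le C\overline{Z_j}$, and $(\partial_\theta-\partial_\eta^2-\kappa\partial_\eta-\Delta_{\Sp})Z_j\to0$ locally uniformly. By interior estimates a subsequence converges locally uniformly. After the drift is removed, the limit is a bounded solution of the heat equation on $\R\times\Sp$ defined for all times. Hence it is constant, and the constant is $1$.

\noindent{\bf Step 2.} Let $w_1,w_2$ be two such solutions. By \eqref{G}, $p_i\to1$ uniformly as $\eta\to-\infty$. By Lemmas \ref{L1} and \ref{L2}, $P_i$ has a positive lower bound on each set $\{\eta\le L\}$. Together with Step 1 this shows that $a=\sup P_1/P_2$ is finite.

Suppose $a>1$. By Step 1, a maximizing sequence stays in some set $\{\eta\le L\}$. Translate along it and pass to a subsequence. We obtain eternal solutions, still called $w_1,w_2$, and a point $z$ such that
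$$
P_1\le aP_2\quad\mbox{everywhere},\qquad P_1(z)=aP_2(z)>0 .
$$
By \eqref{Peq} the $P_i$ are $C^1$ in $\theta$. The derivative of $aP_2-P_1$ vanishes at $z$, so
\begin{equation}\label{touch}
\Phi(w_1(z))=a\Phi(w_2(z)).
\end{equation}
We also have $w_1(z)\ge aw_2(z)$. Otherwise the non-negative function $(aP_2-P_1)\mN\mC$, whose Laplacian in $x$ is $(w_1-aw_2)\mC$, would be strictly superharmonic near one of its zeros. Finally $w_2(z)>0$ by Lemma \ref{L2}. Since $\Phi$ is increasing and strictly convex with $\Phi(0)=0$,
$$
\Phi(w_1(z))\ge\Phi(aw_2(z))>a\Phi(w_2(z)).
$$
This contradicts \eqref{touch}. Hence $P_1\le P_2$. By symmetry $P_1=P_2$, and so $w_1=w_2$.
\end{proof}

\subsection{Convergence criterion and second-order asymptotics}

\begin{prop}\label{P3}
Suppose that $u_0$ satisfies \eqref{H} and $u$ has a front position $X$. Then the equation in \eqref{ell} has a positive, radially non-increasing solution $f<\cC$, independent of $u_0$, with $p[f]\sim\psi$ at $+\infty$, such that
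$$
u\simeq(1-t)^\alpha e^{-\mu X(\theta)}f\big(e^{-X(\theta)}(1-t)^\beta x\big).
$$
\end{prop}
\begin{proof}
\noindent{\bf Step 1.} Let $S(\theta)=v\theta+X(\theta)$. Consider any limit $W$ of $w(s+S(\theta_j),\omega,\theta+\theta_j)$ with $\theta_j\to\infty$. Since $S(\theta_j+\theta)-S(\theta_j)\to v\theta$, \eqref{R1} shows that $W$ satisfies the second condition of Lemma \ref{Liou}. By Lemma \ref{L2}, $W>0$. By compactness there are $\ve_0,\theta_0>0$ such that
\begin{equation}\label{gap}
w(S(\theta),\omega,\theta)\ge\ve_0\qquad\forall\omega\in\Sp,\ \theta\ge\theta_0 .
\end{equation}

\noindent{\bf Step 2.} Choose $\beta'>\beta_1$ with $S'\le2b\beta'$ on $[\theta_0,\infty)$. Let $g$ be the profile $f_1$ for the parameter $\beta'$. By (F4), $g/\cC$ increases to $1$ with the radius. For $L>0$ put $\Lambda=Le^{-S(\theta)}$ and $V=(1-t)^{\mu/2}\Lambda^\mu g(\Lambda x)$. Then
$$
V_t-\Delta V^m=(1-t)^{\mu/2-1}\Lambda^\mu\Big(\beta'-\frac{S'}{2b}\Big)(\mu g+y\cdot\nabla g)(\Lambda x)\ge0 .
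$$
On $|x|=e^{S(\theta)}$ we have $V/\mC=g(L)/\cC(L)$, so $V>u$ there for large $L$ by \eqref{gap}. At $\theta=\theta_0$ the function $u$ is bounded, continuous and strictly less than $\mC$, while $V\nearrow\mC$ as $L\to\infty$. By compactness, $V>u$ on the ball $|x|\le e^{S(\theta_0)}$ at that time if $L$ is large.

The comparison principle gives $u\le V$ for $|x|\le e^{S(\theta)}$ and $\theta\ge\theta_0$. It applies in its classical form, because $u$ is positive, hence smooth, wherever $u\ge V$. As $g$ is bounded and $w\ge0$, we conclude that
\begin{equation}\label{inner}
1-w\le Ce^{\mu(s-S(\theta))}\qquad\forall s\in\R,\ \theta\ge\theta_0 .
\end{equation}

\noindent{\bf Step 3.} By \eqref{inner}, every limit $W$ satisfies both conditions of Lemma \ref{Liou}. Thus $W$ is unique and independent of $u_0$. The conditions are invariant under rotations and under $(s,\theta)\mapsto(s+v\sigma,\theta+\sigma)$. Hence $W=W(s-v\theta)$. Put $f(y)=\cC(y)(1-W(\log|y|))$.

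Let $u_j$ be obtained from $u$ by \eqref{scale} with parameters $(S(\theta_j),\theta_j)$. By \eqref{inner} the $u_j$ are uniformly bounded on compact subsets of $\R^n\times(-\infty,1)$. By (F2) they converge locally uniformly, also near $x=0$, to $(1-t)^\alpha f((1-t)^\beta x)$. So $f$ is a continuous non-trivial distributional solution of the equation in \eqref{ell}.

By elliptic regularity $f^m\in W^{2,r}_{loc}$ for every $r<\infty$, and
$$
\Delta f^m+\frac\beta mf^{1-m}y\cdot\nabla f^m=-\alpha f\le0 .
$$
By the strong maximum principle $f$ is positive, hence smooth. Its minimum on each ball $\overline{B_r}$ is attained on the boundary, so it is radially non-increasing.

Consequently $u_j(\cdot,0)/f\to1$ locally uniformly. By \eqref{R2} and Lemma \ref{L2}, both $u_j(y,0)/\cC(y)$ and $f(y)/\cC(y)$ are $1+O(|y|^{-\gamma/2})$ for $|y|\ge1$, uniformly in $j$. So the convergence is uniform on $\R^n$. Since $\theta_j\to\infty$ was arbitrary, the proposition follows.
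\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
For $u_0=(1-|x|^{-\gamma})_+\cC$ we have $cr^{b-\gamma}\le D[u_0](r)\le Cr^{b-\gamma}\log r$ for large $r$. Proposition \ref{P1} or \ref{P2} gives a front position, and Proposition \ref{P3} gives a profile $f$. Radial solutions of \eqref{ell} are unique, by Gronwall's inequality for the integrated radial equation. Hence $f=f_{\lambda_*}$ with $\lambda_*^\mu=f(0)$, and the other $f_\lambda$ are its rescalings. Since $p[f_\lambda](s)=p[f](s+\log(\lambda/\lambda_*))$, the first expansion holds with $K=\lambda_*^\gamma$.

By \eqref{qeq} and \eqref{E}, $p=p[f]$ satisfies $p''+(\gamma+2b/\gamma)p'+2bp=O(p^2)$. As $s\to\infty$, the functions $p(s+\cdot)/p(s)$ tend to $e^{-\gamma\,\cdot}$ and are locally bounded in $C^2$. So $p'/p\to-\gamma$, and then $p''/p\to\gamma^2$ by the equation. The second identity in \eqref{Peq} gives $W/p\to(b-\gamma)(\nu+\gamma)/(b\nu)$, which is the second expansion.
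\end{proof}

Since $K=\lambda_*^\gamma$, Proposition \ref{P3} can be restated as follows:
\begin{equation}\label{crit}
\mbox{if $X$ is a front position, then $u\simeq U_{\lambda(t)}$ with }K\lambda(t)^{-\gamma}=e^{\gamma X(\theta)}.
\end{equation}
Because $f_1>0$ and $f_1/\cC\to1$, we have $f_{\lambda'}/f_\lambda\to1$ uniformly as $\lambda'/\lambda\to1$. Thus $\lambda(t)$ may be replaced by any asymptotically equivalent function.

\section{Vanishing rates and profiles}\label{S4}

\subsection{Initial values below the singular profile}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Part (a) follows from Proposition \ref{P1} and \eqref{crit}. We turn to (b).

Suppose first that \eqref{sub} holds. Note that $f_\lambda\to0$ as $\lambda\to0$ and $f_\lambda\to\cC$ as $\lambda\to\infty$. By (a), each of (i) and (ii) is therefore equivalent to $\lambda(t)\to\lambda_0$. So is (iii), by the last assertion of Proposition \ref{P1}. Since (ii) always implies (i), it remains to show that each of (i) and (iii) implies \eqref{sub}.

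\noindent{\bf Step 1.} We claim that in both cases
\begin{equation}\label{half}
\limsup_{s\to\infty}\frac{\log h_0(s)}s\le0,\qquad\liminf_{\theta\to\infty}H(0,\theta)>0 .
\end{equation}
Under (iii) this follows from $H(0,\theta)\ge c\theta^{-1/2}h_0(\kappa\theta)$, which holds for $\theta\ge1$ by Lemma \ref{L1}.

Assume (i). Since $\tilde u\le\cC$, we have $q(\xi,\theta)\to p[f_{\lambda_0}](\xi)>0$ for each $\xi$. As $H(0,\theta)\ge q(0,\theta)$, the second claim follows. For the first, recall that $\mM q\ge-C_1q^2$ for $\theta\ge1$. Let $\ve>0$ satisfy $2\ve^2<\gamma\kappa$. Put $\phi(y)=e^{-\gamma y}\cos(\ve y)$ for $|y|\le\pi/(2\ve)$, and $a_\ve=\ve^2/(C_1\max\phi)$. For $\zeta\in\R$ define
$$
\underline q(\xi,\theta)=a(\theta)\phi(\xi+\kappa\theta-\zeta),\qquad a(\theta)=\min\big\{a_\ve,\ c_\ve p_0(\zeta)e^{(\gamma\kappa-2\ve^2)\theta}\big\}.
$$
Since $\phi''+2\gamma\phi'+2b\phi=(\gamma\kappa-\ve^2)\phi$, we have $\mM\underline q\le-\ve^2\underline q\le-C_1\underline q^2$. By Lemma \ref{L1} we can choose $c_\ve>0$, independent of $\zeta$, so that $\underline q\le q$ at $\theta=1$. As $\underline q$ vanishes on the lateral boundary of its domain, $\underline q\le q$ for all $\theta\ge1$.

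Choose $L$ with $p[f_{\lambda_0}](L)<a_\ve$. Given a large $\theta$, take $\zeta=L+\kappa\theta$. Then $a(\theta)\le q(L,\theta)<a_\ve$, and so
$$
p_0(L+\kappa\theta)\le C_\ve e^{-(\gamma\kappa-2\ve^2)\theta}.
$$
Since $\ve$ is arbitrary, \eqref{half} follows.

\noindent{\bf Step 2.} Estimate \eqref{tail} uses only the first part of \eqref{half}. Let $\delta>0$. By \eqref{tail} and the second part of \eqref{half}, for each large $\theta$ there is $s$ with $|s-\kappa\theta|\le\delta\theta$ and $h_0(s)\ge c$. Since $\log h_0$ is Lipschitz, $h_0(\kappa\theta)\ge ce^{-C\delta\theta}$. As $\delta$ is arbitrary, \eqref{sub} holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Combine Proposition \ref{P2} with \eqref{crit}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Cor}}]
By \eqref{pdef}, $e^{bs}p_0(s)\to c_0M/(n-2)$.

(a) Here $b<2$. Take $\gamma=b<\gamma_*$, so that the profiles are the $\cB_k$. The integral $\int(\cC-\cB_k)$ is a positive multiple of $k^b$. If it equals $M$, then $e^{bs}p[\cB_k](s)$ and $h_0(s)$ have the same limit. Theorem \ref{T2}(b) applies.

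(b) Here $\gamma=\gamma_*=b=2$, $\theta=\tau/4$, and the profiles are again the $\cB_k$. In Theorem \ref{T3} we have $A=1$ and $J\sim\frac{c_0M}{n-2}(\pi\theta)^{-1/2}$. Also $D[\cB_k](r)\sim a_k\log r$ with $a_k=\frac\mu2|\Sp|C_*^{\mu/2}k^2$, so that $p[\cB_k](s)\sim\frac{c_0a_k}{n-2}se^{-2s}$. Hence $k(t)$ is determined by $a_k=M(\pi\theta)^{-1/2}$, which is the stated formula.

(c) Here $\gamma=\gamma_*<b$. The weaker hypothesis says that $(1+|s|)e^{\gamma s}\overline w(s,0)$ is integrable. By \eqref{G}, $h_0$ is the convolution of $e^{\gamma s}\overline w(s,0)$ with the bounded, exponentially decaying kernel $e^{\gamma s}G(s)$. So $h_0$ is bounded and $\int_0^\infty sh_0\,ds<\infty$. Thus $J\sim c\theta^{-3/2}$, and Theorem \ref{T3} applies.
\end{proof}

\subsection{Non-monotone case (C2)}
Here $b<2$ and $\beta<\beta_1$. By (F4), $f_\lambda-\cC\in L^1(\R^n)$, and
\begin{equation}\label{L1dec}
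\|(U_\lambda-\mC)(\cdot,t)\|_{L^1}=(1-t)^{b(\beta_1-\beta)}\|f_\lambda-\cC\|_{L^1}\to0\qquad\mbox{as }t\nearrow1 .
\end{equation}

\begin{lemma}\label{L4}
Under the assumptions of Theorem \ref{T4}, $\int_{\R^n}(\mC-u)(x,t)\,dx=M$ for $0\le t<1$. Moreover $D[f_\lambda](r)>0$ for all $r>0$.
\end{lemma}
\begin{proof}
Let $V$ be $u$ or $\mC$. By (F1) and \eqref{L1dec}, $U_\lambda-V$ is bounded in $L^1$. For $|x|\ge1$ and $t\le t_1<1$,
$$
|U_\lambda^m-V^m|\le U_\lambda^{m-1}|U_\lambda-V|\le C|x|^2|U_\lambda-V| .
$$
Test the equation for $U_\lambda-V$ with a cut-off function $\chi(x/R)$ and let $R\to\infty$. It follows that $\int(U_\lambda-V)\,dx$ is constant in time. It equals $M$ for $V=u$, and it equals $0$ for $V=\mC$ by \eqref{L1dec}. This proves the first assertion.

Let $p=p[f_\lambda]$ and $w=1-f_\lambda/\cC$. Both are bounded and less than $1$, and both tend to $1$ as $s\to-\infty$. The identities \eqref{G}--\eqref{Peq2} do not depend on the sign of $w$. Applied to $U_\lambda$ they give
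$$
-vp'=b\mu(p-\Phi(w)),\qquad\Big(\frac d{ds}+\gamma\Big)\Big(\frac d{ds}+\frac{2b}\gamma\Big)p=b\mu\Psi(w)\ge0 .
$$
The second equation has only one bounded solution on $\R$. It is the convolution of $b\mu\Psi(w)$ with $\kappa^{-1}(e^{-\gamma s}-e^{-2bs/\gamma})\chi_{\{s>0\}}$. Since $\Psi(w)>0$ near $-\infty$, we get $0<p<1$.

Suppose $p'(s_1)\ge0$ for some $s_1$. At a minimum point of $p$ on $(-\infty,s_1]$ we have $p'=0$ and $p''\ge0$, hence $w\le p$ by \eqref{Peq}. Then $p=\Phi(w)\le\Phi(p)<p$, which is impossible. So $p'<0$, and \eqref{pdef} gives $c_0r^{-b}D[f_\lambda](r)=\nu p-p'>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Let $\hat u(y,t)=(1-t)^{-n\beta_1}u((1-t)^{-\beta_1}y,t)$.

\noindent{\bf Step 1.} We show that $\hat u$ is bounded. Let $\Omega$ be measurable with $|\Omega|=|B_r|$. Since $u_0\le f_\lambda(r)$ outside $B_r$,
$$
\int_\Omega u_0\le f_\lambda(r)|B_r|+\int_{\R^n}(u_0-f_\lambda(r))_+=\int_{B_r}\cC-D[f_\lambda](r)-e(r),
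$$
where $e(r)=\int_{B_r}\big(f_\lambda-\max(u_0,f_\lambda(r))\big)\ge0$. By monotone convergence, $e(r)\to M$ as $r\to\infty$.

Fix $r_0$ with $\cC(r_0)>f_\lambda(0)$. By Lemma \ref{L4}, $D[f_\lambda]+e\ge\delta$ on $[r_0,\infty)$ for some $\delta>0$. Choose $k_0$ so small that $\int(\cC-\cB_{k_0})\le\delta$ and $\cB_{k_0}(r_0)\ge f_\lambda(0)$. Considering $r\ge r_0$ and $r<r_0$ separately, we get $\int_\Omega u_0\le\int_{B_r}\cB_{k_0}$ for all $r$. By (F3), $\hat u\le\cB_{k_0}(0)$.

\noindent{\bf Step 2.} Fix $t_0<1$. Let $\underline u\le u$ be the solution for $t\ge t_0$ with value $\min(u,\mC)$ at $t_0$. Put $\ve=\int(u-\mC)_+(x,t_0)\,dx$. Since $u\le U_\lambda$, \eqref{L1dec} shows that $\ve\to0$ as $t_0\to1$.

By Lemma \ref{L4}, $\int(\mC-\underline u)(x,t_0)\,dx=M+\ve$. After the scaling \eqref{scale}, Corollary \ref{Cor}(a) applies to $\underline u$. It gives $\underline u\simeq\mB_{k'}$, where $\int(\cC-\cB_{k'})=M+\ve$. In particular $\|\cB_k-\cB_{k'}\|_{L^1}=\ve$. By (F1), $\|(u-\underline u)(\cdot,t)\|_{L^1}\le\ve$ for $t\ge t_0$. Hence
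$$
\limsup_{t\nearrow1}\|\hat u(\cdot,t)-\cB_k\|_{L^1(B_R)}\le2\ve\qquad\forall R>0 .
$$
Letting $t_0\to1$ gives $\hat u\to\cB_k$ in $L^1_{loc}$. By Step 1 and (F2), the convergence is locally uniform.

\noindent{\bf Step 3.} From $\underline u\le u\le U_\lambda$, with any fixed $t_0$, we get
$$
(1-o(1))\frac{\cB_{k'}(y)}{\cC(y)}\le\frac{\hat u(y,t)}{\cC(y)}\le\frac{f_\lambda}{\cC}\big((1-t)^{\beta-\beta_1}y\big).
$$
Since $\beta<\beta_1$, both bounds are uniformly close to $1$ when $|y|$ is large and $t$ is close to $1$. Together with Step 2 this proves $u\simeq\mB_k$. The rate for $\tilde u$ follows from $n\beta_1-\alpha=\mu(\beta_1-\beta)$.
\end{proof}

\appendix
\section{Known results used in the proofs}

Besides linear elliptic and parabolic theory, we use the following facts.

\begin{enumerate}
\item[(F1)] (\cite{HP,V2}) For $0\le u_0\in L^\infty(\R^n)$, \eqref{fde} has a unique non-negative distributional solution which is continuous in time with values in $L^1_{loc}$ and has $u_t\in L^1_{loc}$ for $t>0$. It is bounded, and it is the increasing limit of the solutions with data $u_0\chi_{B_R}$. Solutions are ordered like their data, and the $L^1$ distance of two solutions does not increase. If $u_0\le\cC$, then $u\le\mC$. To see this, compare the solution with data $\min(u_0\chi_{B_R},\cB_k)$ with $\mB_k$, and let $k\to0$ and $R\to\infty$.

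\item[(F2)] (\cite{S}) A family of such solutions which is uniformly bounded on an open subset of space-time is locally equicontinuous there. By \cite{LSU}, solutions and their locally uniform limits are smooth where they are positive.

\item[(F3)] (Concentration comparison, \cite{V1,V2}) Let $u_0,V_0\ge0$ be bounded and let $V_0$ be radially non-increasing. Suppose $\int_\Omega u_0\le\int_{B_r}V_0$ whenever $|\Omega|=|B_r|$. Then the solutions satisfy $\|u(\cdot,t)\|_\infty\le\|V(\cdot,t)\|_\infty$. The references treat integrable data. The hypothesis is preserved when both data are multiplied by $\chi_{B_R}$, so the stated form follows from (F1).

\item[(F4)] (\cite[Theorems 1.1, 1.3 and 2.1]{HK}) If $\beta>\beta_1$, then $f_\lambda$ exists and $f_\lambda(r)/\cC(r)$ increases to $1$ as $r\to\infty$. If (C2) holds, then $f_\lambda$ exists, is radially decreasing, and satisfies $f_\lambda(r)/\cC(r)=1+O(r^{-\gamma})$ as $r\to\infty$.
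\end{enumerate}

\end{document}
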